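\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ph}{\varphi}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dfn}[1]{{\bf #1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Quasianalyticity of self-diffusion]{Quasianalyticity of self-diffusion in the planar exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D(\rho)$ be the self-diffusion matrix of a symmetric simple exclusion process at density $\rho$.
Landim, Olla, and Varadhan proved that $D$ is infinitely differentiable.
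We show that in dimension two $D$ belongs to Denjoy's quasianalytic class on compact subintervals of $[0,1)$.
In particular, the low density expansion of $D$ determines $D$ at every density.
Moreover, in every dimension $D$ is Gevrey of order two on the closed interval $[0,1]$.
Our planar estimate misses real analyticity by a logarithm, which we do not remove.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much the density expansion of a self-diffusion coefficient knows about the coefficient itself.
For a tagged particle in the symmetric exclusion process, the expansion exists to all orders. Smoothness alone, however, leaves room for corrections such as $e^{-1/\rho}$, which no term of the expansion detects.
We prove a quasianalyticity theorem that rules out this ambiguity in the plane, and we obtain Gevrey bounds up to full packing in every dimension.
The method is to approximate the self-diffusion matrix by functions that continue analytically off the real axis, and to weigh the speed of approximation against the size of the domains of continuation.

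Let $p$ be a symmetric probability distribution on $\Z^d_*=\Z^d\setminus\{0\}$ whose support $S$ is finite and generates $\Z^d$.
We exclude the case $d=1$, $S=\{\pm1\}$, where particles cannot pass each other.
In the \dfn{symmetric simple exclusion process}, a particle at $x$ jumps to $x+z$ at rate $p(z)$, provided that $x+z$ is vacant.
Tag a particle at the origin, and occupy the remaining sites according to the Bernoulli product measure $\nu_\rho$ of density $\rho$ on $\{0,1\}^{\Z^d_*}$.

Seen from the tagged particle, each transition permutes the sites of $\Z^d_*$. A jump of an untagged particle acts by a transposition $\sigma_{xy}$. A jump of the tagged particle by $z\in S$ acts by the permutation
\[
\pi_z(x)=x+z \quad (x\neq -z), \qquad \pi_z(-z)=z.
\]
A function of the configuration $\eta$ is \dfn{local} if it depends on finitely many coordinates.
The invariance principle below is due to Kipnis and Varadhan, and the formula to Spohn; see also \cite{lov}.

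\begin{theorem}[Kipnis, Varadhan \cite{kv}; Spohn \cite{spohn}]\label{kvs}
Under diffusive scaling, the tagged particle converges to a Brownian motion whose covariance matrix $D(\rho)$ satisfies, for $a\in\R^d$,
\begin{multline}\label{var}
a\cdot D(\rho)a=\inf_{f\ \mathrm{local}}\bigg\{
\sum_{\{x,y\}\subset\Z^d_*}p(y-x)\int\big(f(\eta\circ\sigma_{xy})-f(\eta)\big)^2\,d\nu_\rho\\
+\sum_{z\in S}p(z)\int(1-\eta_z)\big(a\cdot z+f(\eta\circ\pi_z)-f(\eta)\big)^2\,d\nu_\rho\bigg\}.
\end{multline}
\end{theorem}

We call $D(\rho)$ the \dfn{self-diffusion matrix}.
It is a coefficient in the hydrodynamic equations for colored exclusion \cite{quastel} and for planar active exclusion \cite{erignoux}, so one would like to know how it depends on $\rho$.
Varadhan showed that $D$ is Lipschitz when $d\geq3$ \cite{varadhan}. The following theorem covers all dimensions.

\begin{theorem}[Landim, Olla, Varadhan \cite{lov}]\label{lovthm}
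The self-diffusion matrix is of class $C^\infty$ on $[0,1]$.
\end{theorem}

Smoothness has since been established for the diffusion coefficients of many other particle systems; see \cite{ggmn} and the references there.
More is known for static random media. Duerinckx and Gloria proved that homogenized coefficients are analytic under Bernoulli perturbations \cite{dg1} and Gevrey of order two in the intensity of a Poisson process \cite{dg2}.
For the planar exclusion process, we know of no published regularity theorem beyond Theorem \ref{lovthm}.

Our main result is the following.

\begin{theorem}[The planar quasianalyticity theorem]\label{planar}
Let $d=2$. There is a constant $C$, depending only on $p$, such that for all $k\geq0$ and $0\leq\rho<1$,
\begin{equation}\label{main1}
\norm{D^{(k)}(\rho)}\leq C^{k+1}\,k!\left(\frac{\log(k+2)}{1-\rho}\right)^{k}.
\end{equation}
For $0<\rho<1$ we also have
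\begin{equation}\label{main2}
\norm{D^{(k)}(\rho)}\leq C^{k+1}\,k!\left(\frac{\sqrt{\log(k+2)}}{(1-\rho)\sqrt\rho}\right)^{k}.
\end{equation}
\end{theorem}

A linear space of smooth functions on an interval is \dfn{quasianalytic} if its only member with vanishing Taylor series at some point is the zero function. The growth permitted by \eqref{main1} is slow enough to force this property, which gives the following rigidity.

\begin{corollary}\label{rigid}
Let $D$ and $\widetilde D$ be the self-diffusion matrices of two symmetric simple exclusion processes on $\Z^2$. If they have the same Taylor series at one point of $[0,1)$, for instance at $\rho=0$, then $D=\widetilde D$ on $[0,1]$.
Likewise, if $u$ is real analytic on $[0,1)$ and has the same Taylor series as an entry of $D$ at one point, then $u$ equals that entry on $[0,1)$.
\end{corollary}

The estimates in Theorem \ref{planar} degenerate at $\rho=1$, where the tagged particle freezes. Our second result holds uniformly up to that endpoint.

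\begin{theorem}[The full packing theorem]\label{gevrey}
In every dimension there is a constant $C$, depending only on $p$, such that for all $k\geq0$ and $0\leq\rho\leq1$,
\[
\norm{D^{(k)}(\rho)}\leq C^{k+1}(k!)^2.
\]
\end{theorem}

By Taylor's formula, it follows that the expansion of $D$ in the vacancy density $1-\rho$, truncated after $\lfloor 1/(eC(1-\rho))\rfloor$ terms, has an error which is exponentially small in $1/(1-\rho)$.

Both theorems come from one abstract result, Theorem \ref{ladderthm}, and are deduced from it in Section \ref{final}.

We do not prove that $D$ is real analytic in the plane, and we do not decide whether its Taylor series at $\rho=1$ converges in any dimension.
The logarithm in Theorem \ref{planar} enters at a single step, as the effective resistance across a box in $\Z^2$. Whether it can be removed remains open.

\section{Regularity of ladder energies}

A \dfn{ladder} consists of real Hilbert spaces $H_1,H_2,\ldots$ and $K_0,K_1,\ldots$, a vector $b\in K_0$, and linear maps $A,B:H\to K$. Here $H$ is the space of finite orthogonal sums $F=\sum F_n$ with $F_n\in H_n$, and $K$ is the Hilbert space direct sum of the $K_n$. We require:
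\begin{description}
\item[Grading] $AH_n\subseteq K_n$ and $BH_n\subseteq K_{n-1}$.
\item[Linear growth] There is an $L\geq1$ such that
\[
\norm{AF}^2+\norm{BF}^2\leq Ln\norm{F}^2,\qquad F\in H_n.
\]
\item[Descent] There is a nondecreasing sequence $\kappa_n\geq1$ such that
\[
\norm{BF}^2\leq\kappa_n\norm{F}^2,\qquad F\in H_n.
\]
\end{description}
The choice $\kappa_n=Ln$ is always available, but a smaller sequence gives better regularity.
The \dfn{energy} of a ladder is the function
\begin{equation}\label{energy}
\Lambda(\rho)=\inf_{F\in H}\Big\{\norm{F}^2+\big\Vert\sqrt{1-\rho}\,(b+AF)+\sqrt\rho\,BF\big\Vert^2\Big\},\qquad 0\leq\rho\leq1.
\end{equation}
The letters $c$ and $C$ denote positive constants which may change from line to line. They never depend on the density, the degree, or the order of differentiation.

Expanding \eqref{var} in the Walsh basis produces a ladder. That expansion, and the use of bounds linear in the degree, come from the duality method of \cite{svy,lov}. We prove what we need directly. For the descent estimate we use a lattice form of the Hoffmann-Ostenhof inequality \cite{ho}.

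\begin{proposition}\label{isladder}
For each $a\in\R^d$, the function $a\cdot D(\rho)a$ is the energy of a ladder. If $d=2$, we may take $\kappa_n=C\log(n+2)$.
\end{proposition}

\begin{proof}
Let $\FF$ be the space of finitely supported real functions on the collection of finite subsets $E\subset\Z^d_*$, with $\ell^2$ norm $|\cdot|$. Let $\FF_n$ consist of those supported on sets of size $n$. A permutation $\pi$ of $\Z^d_*$ acts isometrically on each $\FF_n$ by $(\pi F)(E)=F(\pi^{-1}E)$. Put
\[
\EE(F)=\sum_{\{x,y\}\subset\Z^d_*}p(y-x)\,|\sigma_{xy}F-F|^2 .
\]

\emph{Moving one particle.} We claim that for each $R$,
\begin{equation}\label{path}
\sum_{\substack{\{x,y\}\subset\Z^d_*\\ |x-y|\leq R}}|\sigma_{xy}F-F|^2\leq C_R\,\EE(F).
\end{equation}
Any such $x$ and $y$ are joined by a simple path of bounded length with steps in $S$. Suppose the path contains the segment $u,0,v$. If $v\neq-u$, replace this segment by $u,u+v,v$. If $v=-u$, choose $w\in S\setminus\{\pm u\}$, which exists by our assumption on $p$, and use $u,u+w,w,w-u,-u$. After erasing loops, we have a simple path in $\Z^d_*$.
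The transposition $\sigma_{xy}$ is a product of the transpositions along its edges, each used at most twice. For any two permutations,
\[
|\pi\pi'F-F|\leq|\pi F-F|+|\pi'F-F|.
\]
Since each edge serves a bounded number of pairs $\{x,y\}$, the Cauchy--Schwarz inequality gives \eqref{path}.

Conjugating $\sigma_{xy}$ by $\pi_z$ gives the transposition of $\pi_z^{-1}x$ and $\pi_z^{-1}y$, and $\pi_z$ moves each site a bounded distance. So \eqref{path} also gives
\begin{equation}\label{shiftenergy}
\EE(\pi_zF)\leq C\,\EE(F),\qquad z\in S.
\end{equation}

\emph{Moving all the particles.} Next we show that
\begin{equation}\label{shift}
|\pi_zF-F|^2\leq Cn\,\EE(F),\qquad F\in\FF_n,\ z\in S.
\end{equation}
Order $\Z^d_*$ by the value of $x\cdot z$, breaking ties lexicographically. Then $\pi_zx\succ x$ for every $x$. Given $E=\{x_1\succ\cdots\succ x_n\}$, let
\[
E_i=\{\pi_zx_1,\ldots,\pi_zx_i,x_{i+1},\ldots,x_n\},\qquad 0\leq i\leq n.
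\]
The set $E_i$ is obtained from $E_{i-1}$ by transposing $x_i$ with the vacant site $\pi_zx_i$. The pair $(E_{i-1},x_i)$ determines $(E,i)$, since the elements of $E_{i-1}$ above $x_i$ are exactly $\pi_zx_1,\ldots,\pi_zx_{i-1}$. Therefore
\begin{align*}
\sum_E\big(F(\pi_zE)-F(E)\big)^2
&\leq n\sum_E\sum_{i=1}^n\big(F(E_i)-F(E_{i-1})\big)^2\\
&\leq n\sum_{x\in\Z^d_*}|\sigma_{x,\pi_zx}F-F|^2,
\end{align*}
and \eqref{shift} follows from \eqref{path}.

\emph{The ladder.} For $n\geq1$, no nonzero element of $\FF_n$ is fixed by $\pi_z$, so $\EE^{1/2}$ is a norm on $\FF_n$ by \eqref{shift}. Let $H_n$ be the completion. Let $K_n$ be the space of families $v=(v_z)_{z\in S}$, where $v_z$ is a square summable function on the $n$-element subsets of $\Z^d_*\setminus\{z\}$, with $\norm{v}^2=\sum_z p(z)|v_z|^2$. Set $b_z(\emptyset)=a\cdot z$, and for $z\notin E$ define
\[
(AF)_z(E)=(\pi_zF-F)(E),\qquad (BF)_z(E)=(\pi_zF-F)(E\cup\{z\}).
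\]
The grading is clear. Since
\[
\norm{AF}^2+\norm{BF}^2=\sum_{z\in S}p(z)|\pi_zF-F|^2,
\]
the estimate \eqref{shift} shows that $A$ and $B$ extend to each $H_n$ with linear growth.

Let $0<\rho<1$. The functions
\[
\Psi_E(\eta)=\prod_{x\in E}\frac{\rho-\eta_x}{\sqrt{\rho(1-\rho)}}
\]
are orthonormal in $L^2(\nu_\rho)$, and the local functions are exactly the sums $f=\sum F(E)\Psi_E$ with $F\in\FF$. The coefficients of $f(\eta\circ\pi)$ are given by $\pi F$. Hence the first sum in \eqref{var} is $\EE(F)$. For a local function $h=\sum\hat h(E)\Psi_E$, setting $\eta_z=0$ gives
\[
\int(1-\eta_z)h^2\,d\nu_\rho=\sum_{E\not\ni z}\Big(\sqrt{1-\rho}\;\hat h(E)+\sqrt\rho\;\hat h(E\cup\{z\})\Big)^2 .
\]
Thus the second sum in \eqref{var} is $\Vert\sqrt{1-\rho}\,(b+AF)+\sqrt\rho\,BF\Vert^2$. The coefficient $F(\emptyset)$ contributes to neither sum, and $\FF_n$ is dense in $H_n$, so $a\cdot D(\rho)a=\Lambda(\rho)$. Both sides equal $\norm{b}^2$ at $\rho=0$, and both vanish at $\rho=1$.

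\emph{Descent in the plane.} Let $d=2$. Fix $F\in\FF_n$ and $z\in S$, and write $g=\pi_zF-F$. Define
\[
u(x)=\Big(\sum_{E\ni x}g(E)^2\Big)^{1/2},\qquad x\in\Z^2_*,
\]
and give $u$ the same value at the origin as at $(1,0)$. Then $\sum_{x\in\Z^2}u(x)^2\leq2n|g|^2$.
For $x,y\in\Z^2_*$ we have $u(y)^2=\sum_{E\ni x}(\sigma_{xy}g)(E)^2$, so the triangle inequality gives
\[
|u(x)-u(y)|\leq|\sigma_{xy}g-g|.
\]
By \eqref{path} with $R=2$ and \eqref{shiftenergy}, the nearest neighbor Dirichlet energy of $u$ on $\Z^2$ is at most $C\EE(g)\leq C\EE(F)$.
The effective resistance between two points of $\Z^2$ at distance $r$ is at most $C\log(r+2)$; see \cite[Chapter 2]{lp}. By Dirichlet's principle,
\[
|u(z)-u(x)|^2\leq C\log(|x-z|+2)\,\EE(F).
\]
Averaging over the $(2n+1)^2$ points $x$ of a square centered at $z$, and then applying \eqref{shift}, we obtain
\[
u(z)^2\leq C\log(n+2)\,\EE(F)+\frac{|g|^2}{n}\leq C\log(n+2)\,\EE(F).
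\]
Since $u(z)^2=|(BF)_z|^2$, summing over $z$ with the weights $p(z)$ completes the proof.
\end{proof}

For the rest of the section, fix a ladder. Let $\Lambda_N$ be the infimum in \eqref{energy} taken over $H_1\oplus\cdots\oplus H_N$, so that $\Lambda_0(\rho)=(1-\rho)\norm{b}^2$ and $\Lambda_N$ decreases to $\Lambda$. For $N\geq1$, write
\[
\Delta_N=\Lambda_{N-1}-\Lambda_N,\qquad \chi(\rho)=\rho(1-\rho),\qquad t_N(\rho)=\frac{N}{\sqrt{1+N\chi(\rho)}}.
\]
Note that $t_N(\rho)\geq\sqrt{N/2}$.

We first estimate the speed of approximation. Polynomial weights in the degree were used in \cite{lov}. We use exponential weights, in the manner of Combes and Thomas \cite{ct}. The gain comes from the fact that the error is quadratic in the exponential rate.

\begin{proposition}\label{tail}
For $0\leq\rho\leq1$ and $N\geq1$,
\[
0\leq\Delta_N(\rho)\leq Ce^{-ct_N(\rho)}.
\]
\end{proposition}

\begin{proof}
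Put $M=\sqrt{1-\rho}\,A+\sqrt\rho\,B$ and $Q(F,F')=\ip{F}{F'}+\ip{MF}{MF'}$. Let $F$ be the minimizer for $\Lambda_N(\rho)$. Because $b\in K_0$, the Euler--Lagrange equation reads
\begin{equation}\label{el}
Q(F,F')=-\sqrt{\chi(\rho)}\,\ip{b}{BF'_1},\qquad F'\in H_1\oplus\cdots\oplus H_N.
\end{equation}
Set
\[
m=1+LN\min(\rho,1-\rho),\qquad w=e^{1/(2\sqrt m)},\qquad \delta=w+w^{-1}-2.
\]
Since $2\cosh s-2\leq\frac43s^2$ for $0\leq s\leq\frac12$, we have $0\leq\delta\leq1/(3m)$.
Let
\[
G=\sum_n w^{n-1}F_n,\qquad F'=\sum_n w^{2n-2}F_n.
\]
With the convention $G_0=G_{N+1}=0$, define vectors in $K_n$ by
\[
X_n=\sqrt{1-\rho}\,AG_n,\qquad Y_n=\sqrt\rho\,BG_{n+1},\qquad 0\leq n\leq N.
\]
The components of $MF$ and $MF'$ in $K_n$ are $w^{1-n}X_n+w^{-n}Y_n$ and $w^{n-1}X_n+w^nY_n$. Therefore
\[
Q(F,F')=\norm{G}^2+\sum_{n=0}^N\Big(\norm{X_n+Y_n}^2+\delta\ip{X_n}{Y_n}\Big).
\]
Writing $\ip{X}{Y}=\ip{X+Y}{Y}-\norm{Y}^2$, and likewise with $X$ and $Y$ exchanged, we see that
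\[
\ip{X}{Y}\geq-\tfrac12\norm{X+Y}^2-\tfrac32\min\big(\norm{X}^2,\norm{Y}^2\big).
\]
By linear growth,
\[
\sum_n\norm{X_n}^2\leq(1-\rho)LN\norm{G}^2,\qquad \sum_n\norm{Y_n}^2\leq\rho LN\norm{G}^2.
\]
One of these two sums is thus at most $m\norm{G}^2$, and so
\[
Q(F,F')\geq\big(1-\tfrac32\delta m\big)\norm{G}^2\geq\tfrac12\norm{G}^2.
\]
As $F_1'=G_1$, the right side of \eqref{el} is at most $\frac12\sqrt L\norm{b}\norm{G}$. Hence $\norm{G}^2\leq L\norm{b}^2$.

Now use $F-F_N$ as a competitor for $\Lambda_{N-1}$. Since $F$ is a minimizer,
\[
\Delta_N(\rho)\leq Q(F_N,F_N)\leq(1+LN)\,L\norm{b}^2e^{-(N-1)/\sqrt m}.
\]
Finally, $1\leq m\leq2L(1+N\chi(\rho))$, so $(N-1)/\sqrt m\geq t_N(\rho)/\sqrt{2L}-1$. The factor $1+LN$ can be absorbed because $t_N(\rho)\geq\sqrt{N/2}$.
\end{proof}

Next we continue the approximants off the real axis.

\begin{proposition}\label{cont}
For each $N\geq1$, the function $\Delta_N$ extends to an analytic function, bounded by $6\norm{b}^2$, on a complex neighborhood of $[0,1]$. For every $\rho\in[0,1]$, this neighborhood contains the discs centered at $\rho$ with radii
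\[
\frac{c}{t_N(\rho)}\qquad\text{and}\qquad c\,(1-\rho)\left(\frac1{\kappa_N}+\sqrt{\frac{\rho}{\kappa_N}}\right).
\]
\end{proposition}

\begin{proof}
Let $j\in\{N-1,N\}$. Restrict $A$ and $B$ to $H_1\oplus\cdots\oplus H_j$, where they are bounded, and complexify all spaces. For complex $\ph$, define
\[
M(\ph)=A\sin\ph+B\cos\ph,\qquad T(\ph)=I+M(\ph)\,(A^*\sin\ph+B^*\cos\ph).
\]
The function $T$ is entire. For any bounded operator $M$, the minimum over $F$ of $\norm{F}^2+\norm{y+MF}^2$ is $\ip{(I+MM^*)^{-1}y}{y}$. Thus
\begin{equation}\label{resolvent}
\Lambda_j(\cos^2\ph)=\sin^2\ph\;\ip{T(\ph)^{-1}b}{b},\qquad 0\leq\ph\leq\pi/2.
\end{equation}

Write $\ph=s+i\tau$. Then $M(\ph)=M(s)\cosh\tau+iM'(s)\sinh\tau$, and a direct computation gives, for $v$ in the complexification of $K$,
\begin{equation}\label{realpart}
\re\ip{T(\ph)v}{v}=\norm{v}^2+\cosh^2\tau\,\norm{M(s)^*v}^2-\sinh^2\tau\,\norm{M'(s)^*v}^2 .
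\end{equation}
We have two bounds for the last term. By linear growth,
\[
\norm{M'(s)^*v}^2\leq LN\norm{v}^2.
\]
By descent and the identity $M'(s)\sin s=M(s)\cos s-B$,
\[
\sin^2s\,\norm{M'(s)^*v}^2\leq2\norm{M(s)^*v}^2+2\kappa_N\norm{v}^2.
\]
It follows that \eqref{realpart} is at least $\frac12\norm{v}^2$ on the open set
\[
W=\left\{s+i\tau:\ \sinh^2\tau<\max\left(\frac1{2LN},\frac{\sin^2s}{4\kappa_N}\right)\right\}.
\]
By the Lax--Milgram theorem, $T(\ph)$ is invertible on $W$ with $\norm{T(\ph)^{-1}}\leq2$. Also $|\sin\ph|^2\leq\cosh^2\tau\leq\frac32$ there. So the right side of \eqref{resolvent} is analytic on $W$ and bounded by $3\norm{b}^2$.

Let $J$ act on $K_n$ by $(-1)^n$. By the grading, $J$ commutes with $AA^*$ and $BB^*$ and anticommutes with $AB^*$ and $BA^*$. Hence $T(-\ph)=JT(\ph)J$. Moreover $Jb=b$ and $T(\ph+\pi)=T(\ph)$. Thus both $W$ and the right side of \eqref{resolvent} are invariant under $\ph\mapsto-\ph$ and $\ph\mapsto\ph+\pi$. The orbits of the group generated by these maps are the fibers of $\cos^2$. Therefore $\Lambda_j$ extends analytically to the open set $\cos^2(W)$, the singularities at the critical values $0$ and $1$ being removable.

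It remains to find discs in $\cos^2(W)$. Write $\rho=\cos^2s$ with $0\leq s\leq\pi/2$, and put
\[
r=\frac1{10\sqrt L}\max\left(\frac1{\sqrt N},\frac{\sin s}{\sqrt{\kappa_N}}\right),\qquad q=\dist(2s,\pi\Z)\geq2\sqrt{\chi(\rho)}.
\]
The closed disc of radius $r$ about $s$ lies in $W$. Indeed, $|\sinh\tau|\leq2r$ on this disc, and when the second term attains the maximum we also have $|\sin(\re\ph)|\geq\frac12\sin s$.
Let $r'=r$ if $q\leq r/2$, and let $r'=r/4$ otherwise. On the circle $|\ph-s|=r'$,
\[
\dist(\ph+s,\pi\Z)\geq|q-r'|\geq(r+q)/6.
\]
Since $|\sin\zeta|\geq\frac2\pi\dist(\zeta,\pi\Z)$ for all complex $\zeta$, on this circle we have
\[
|\cos^2\ph-\rho|=|\sin(\ph-s)\sin(\ph+s)|\geq\frac{r(r+q)}{60}.
\]
By Rouch\'e's theorem, $\cos^2(W)$ contains the disc of radius $r(r+q)/60$ about $\rho$. The two terms in the definition of $r$ give the two stated radii.
\end{proof}

To combine these estimates, we use a special case of the two constants theorem \cite[Section 4.3]{ransford}, obtained by applying it to a slit disc.

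\begin{theorem}[The two constants theorem]\label{twoconst}
There is a universal constant $\theta\in(0,1)$ with the following property. Suppose $h$ is analytic on the unit disc, $|h|\leq M$ there, and $|h|\leq m\leq M$ on $[0,1)$. Then $|h(\zeta)|\leq m^\theta M^{1-\theta}$ for $|\zeta|\leq\frac12$.
\end{theorem}

We can now bound the derivatives of the energy.

\begin{theorem}[The ladder theorem]\label{ladderthm}
The energy of a ladder is of class $C^\infty$ on $[0,1]$, and
\begin{equation}\label{lad1}
|\Lambda^{(k)}(\rho)|\leq C^{k+1}(k!)^2,\qquad 0\leq\rho\leq1.
\end{equation}
Moreover, for $0\leq\rho<1$,
\begin{equation}\label{lad2}
|\Lambda^{(k)}(\rho)|\leq\frac{C^{k+1}k!}{(1-\rho)^k}\sum_{N=1}^\infty\min\left(\kappa_N,\sqrt{\frac{\kappa_N}{\rho}}\right)^{k}e^{-c\sqrt N},
\end{equation}
where the minimum is read as $\kappa_N$ when $\rho=0$.
\end{theorem}

\begin{proof}
Fix $\rho$ and $N$. Let $R>0$ be one of the two radii in Proposition \ref{cont}, where we may assume that the constant is at most $\frac14$. Then $R\leq\frac12$, so the disc of radius $R$ about $\rho$ has a radial segment $\ell$ contained in $[0,1]$. Theorem \ref{twoconst} and Cauchy's estimate on the concentric disc of radius $R/2$ give
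\begin{equation}\label{cauchy}
|\Delta_N^{(k)}(\rho)|\leq C\,k!\left(\frac2R\right)^k\Big(\sup_\ell\Delta_N\Big)^\theta .
\end{equation}

Take the first radius. For $\rho'\in\ell$,
\[
1+N\chi(\rho')\leq1+N\chi(\rho)+NR\leq2\big(1+N\chi(\rho)\big),
\]
so $t_N(\rho')\geq t_N(\rho)/\sqrt2$. By Proposition \ref{tail} and \eqref{cauchy},
\[
|\Delta_N^{(k)}(\rho)|\leq C^{k+1}k!\;t_N(\rho)^ke^{-ct_N(\rho)}.
\]
Using $t^k\leq k!\,(2/c)^ke^{ct/2}$ and $t_N(\rho)\geq\sqrt{N/2}$, we obtain
\[
|\Delta_N^{(k)}(\rho)|\leq C^{k+1}(k!)^2e^{-c\sqrt N}
\]
uniformly on $[0,1]$. Thus the series $\Lambda=\Lambda_0-\sum_N\Delta_N$ may be differentiated term by term any number of times, and \eqref{lad1} follows.

Now let $\rho<1$ and take the second radius. Proposition \ref{tail} gives $\sup_\ell\Delta_N\leq Ce^{-c\sqrt N}$, while
\[
\frac1R\leq\frac{C}{1-\rho}\min\left(\kappa_N,\sqrt{\frac{\kappa_N}{\rho}}\right).
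\]
Summing \eqref{cauchy} over $N$ proves \eqref{lad2}. The affine term $\Lambda_0$ is absorbed in the constant, since the minimum is at least $1$.
\end{proof}

\section{The quasianalyticity theorem}\label{final}

The entries of the symmetric matrix $D$ are linear combinations of finitely many functions $a\cdot D(\rho)a$. So Proposition \ref{isladder} and \eqref{lad1} prove Theorem \ref{gevrey}. In the same way, Theorem \ref{planar} follows from Proposition \ref{isladder} and the next statement.

\begin{proposition}\label{logladder}
The energy of a ladder with $\kappa_n=C\log(n+2)$ satisfies the bounds \eqref{main1} and \eqref{main2}.
\end{proposition}

\begin{proof}
The case $k=0$ is trivial, so let $k\geq1$. Let $c$ be the constant in \eqref{lad2}, which we may take to be at most $1$. Since $\sqrt{N+2}\leq(k+2)(1+\sqrt N/k)$ and $\log(k+2)\geq1$,
\[
\log(N+2)\leq2\log(k+2)\left(1+\frac{\sqrt N}{k}\right)\leq\frac4c\,\log(k+2)\,e^{c\sqrt N/(2k)}.
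\]
Therefore, for $\alpha=1$ and for $\alpha=\frac12$,
\[
\sum_{N=1}^\infty\kappa_N^{\alpha k}e^{-c\sqrt N}\leq\big(C\log(k+2)\big)^{\alpha k}\sum_{N=1}^\infty e^{-c\sqrt N/2}.
\]
Inserting this in \eqref{lad2} gives \eqref{main1} when $\alpha=1$ and \eqref{main2} when $\alpha=\frac12$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rigid}]
We use the following form of the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{hormander}. Let $\lambda_k$ be a positive increasing sequence with $\sum1/\lambda_k=\infty$, and let $h$ be a smooth function on a compact interval with $|h^{(k)}|\leq C^{k+1}\lambda_k^k$ for all $k\geq1$. If $h$ and all of its derivatives vanish at one point, then $h\equiv0$.

Take $\lambda_k=k\log(k+2)$, and let $r<1$. By \eqref{main1}, the entries of $D$ and $\widetilde D$ obey such bounds on $[0,r]$, and so does any function which is real analytic on $[0,1)$. Apply the theorem to the relevant difference and let $r$ tend to $1$. The equality $D(1)=\widetilde D(1)$ holds because both matrices vanish.
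\end{proof}

\begin{thebibliography}{99}

\bibitem{ct}
J.~M. Combes and L.~Thomas.
Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators.
\emph{Comm. Math. Phys.}, 34:251--270, 1973.

\bibitem{dg1}
M.~Duerinckx and A.~Gloria.
Analyticity of homogenized coefficients under Bernoulli perturbations and the Clausius--Mossotti formulas.
\emph{Arch. Ration. Mech. Anal.}, 220:297--361, 2016.

\bibitem{dg2}
M.~Duerinckx and A.~Gloria.
A short proof of Gevrey regularity for homogenized coefficients of the Poisson point process.
arXiv:2201.01566.

\bibitem{erignoux}
C.~Erignoux.
Hydrodynamic limit for an active exclusion process.
arXiv:1608.04937.

\bibitem{ggmn}
A.~Giunti, C.~Gu, J.-C. Mourrat, and M.~Nitzschner.
Smoothness of the diffusion coefficients for particle systems in continuous space.
arXiv:2112.06123.

\bibitem{ho}
M.~Hoffmann-Ostenhof and T.~Hoffmann-Ostenhof.
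``Schr\"odinger inequalities'' and asymptotic behavior of the electron density of atoms and molecules.
\emph{Phys. Rev. A}, 16:1782--1785, 1977.

\bibitem{hormander}
L.~H\"ormander.
\emph{The Analysis of Linear Partial Differential Operators I}.
Springer, second edition, 1990.

\bibitem{kv}
C.~Kipnis and S.~R.~S. Varadhan.
Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions.
\emph{Comm. Math. Phys.}, 104:1--19, 1986.

\bibitem{lov}
C.~Landim, S.~Olla, and S.~R.~S. Varadhan.
Symmetric simple exclusion process: regularity of the self-diffusion coefficient.
\emph{Comm. Math. Phys.}, 224:307--321, 2001.

\bibitem{lp}
R.~Lyons and Y.~Peres.
\emph{Probability on Trees and Networks}.
Cambridge University Press, 2016.

\bibitem{quastel}
J.~Quastel.
Diffusion of color in the simple exclusion process.
\emph{Comm. Pure Appl. Math.}, 45:623--679, 1992.

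\bibitem{ransford}
T.~Ransford.
\emph{Potential Theory in the Complex Plane}.
Cambridge University Press, 1995.

\bibitem{svy}
S.~Sethuraman, S.~R.~S. Varadhan, and H.-T. Yau.
Diffusive limit of a tagged particle in asymmetric simple exclusion processes.
\emph{Comm. Pure Appl. Math.}, 53:972--1006, 2000.

\bibitem{spohn}
H.~Spohn.
Tracer diffusion in lattice gases.
\emph{J. Statist. Phys.}, 59:1227--1239, 1990.

\bibitem{varadhan}
S.~R.~S. Varadhan.
Regularity of self-diffusion coefficient.
In \emph{The Dynkin Festschrift}, volume 34 of \emph{Progr. Probab.}, pages 387--397. Birkh\"auser, 1994.

\end{thebibliography}

\end{document}
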